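\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathfrak c}
\newcommand{\oo}{\mathfrak o}
\newcommand{\FF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Weyl bound with joint ramification]{A short proof of the Weyl bound for Rankin--Selberg $L$-functions with joint ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peng's first moment estimate, and of the resulting Weyl bound, for $L(1/2,f\times g)$ when the levels of $f$ and $g$ are powers of the same odd prime. The joint ramification is handled by the unitarity of the Fricke operator and Cauchy's inequality. No Whittaker function or $\epsilon$-factor is computed, and stationary phase is not needed.
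\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ and $g$ be holomorphic newforms of fixed weights, and let $C(f\times g)$ be the conductor of their Rankin--Selberg $L$-function. The convexity bound reads
\[
L(1/2,f\times g)\ll C(f\times g)^{1/4+\eps}.
\]
The Lindel\"of hypothesis predicts the exponent $0$ in place of $1/4$. A bound with exponent $1/6$ is called a Weyl bound.

Michel and Venkatesh \cite{MV} broke convexity when one form is fixed, and Humphries and Yang \cite{HY} have made their exponents explicit. Hu, Michel and Nelson \cite{HMN} let both forms vary. When the central values are nonnegative, a first moment can reach the Weyl exponent. This was done by Holowinsky and Templier \cite{HT} for coprime square-free levels, and by Hu \cite{Hu} for a prime power level coprime to a square-free level. Peng \cite{Pe} treated two powers of the same prime. We give a new proof of that result.

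\begin{theorem}\label{main}
Let $p$ be an odd prime, $M=p^{\cc_1}$ and $N=p^{\cc_2}$, where $3\le\cc_1<\cc_2$. Let $g$ be a holomorphic cuspidal newform of level $N$, trivial nebentypus and weight $\iota\ge2$. For $0\le l<i_0=\lfloor\cc_1/2\rfloor$, let $\FF_\theta[l]$ be a small family of newforms of level $M$ and even weight $\kappa\ge4$ (Definition \ref{family}). Put $T=p^{\lceil\cc_1/2\rceil+l}$. Then
\begin{equation}\label{moment}
\sum_{f\in\FF_\theta[l]}\frac{L(1/2,f\times g)}{\|f\|^2}\ll_{\kappa,\iota,\eps}N^\eps\Bigl(T+\frac{N^{1/2}}{T^{1/2}}\Bigr).
\end{equation}
Assume in addition that all these central values are nonnegative, and write $\cc_1=\delta\cc_2$. If $l\le1$, then every $f\in\FF_\theta[l]$ satisfies
\begin{equation}\label{small}
L(1/2,f\times g)\ll_{p,\kappa,\iota,\eps}N^{\max\{\frac\delta2,\frac12-\frac\delta4\}+\eps}.
\end{equation}
If $l$ is an integer of $[0,i_0)$, or of $[1,i_0)$, nearest to $\cc_2/3-\cc_1/2$, then
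\begin{equation}\label{weyl}
L(1/2,f\times g)\ll_{p,\kappa,\iota,\eps}N^{\max\{\frac{1-\delta}2,\frac13,\frac\delta2\}+\eps}.
\end{equation}
Since $C(f\times g)=N^2$, this is subconvex uniformly for $\delta$ in compact subsets of $(0,1)$, and it is the Weyl bound for $1/3\le\delta\le2/3$.
\end{theorem}

\begin{remark}
The estimates \eqref{moment} and \eqref{weyl} are those of \cite[Theorem 1]{Pe}, under the hypotheses given in Section 5 of that paper. Here \eqref{moment} is also uniform in $p$, and it allows $\iota=2$ and $l=0$ in all cases.

We have corrected two apparent misprints. First, the optimal $l$ is printed in \cite{Pe} as $3\cc_2/2-\cc_1/2$, which exceeds $i_0$. Second, the exponent in \eqref{small} is printed as $\max\{\delta/2,(1-\delta)/2\}$. It is deduced there by taking $l\in\{0,1\}$ in \eqref{moment}, but that substitution gives \eqref{small}. For $\delta\notin(1/3,2/3)$ the printed exponent equals the one in \eqref{weyl}. For $1/3<\delta<2/3$ it would beat the Weyl bound, and it is proved neither in \cite{Pe} nor here.
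\end{remark}

The proof is completed in Section \ref{sec:proof}. In outline, the trace formula attaches to each power $q\ge T$ of $p$ a Kloosterman sum $K_q$ modulo $q$. Voronoi summation replaces the coefficients $\lambda_g(n)K_q(n)$ by dual coefficients $b_q(m)$. For $\Re s>1/2$ this gives an exact formula for the moment, in which $m$ is essentially bounded by $\max(1,N/q^2)$. We estimate that formula with absolute values.

The argument of \cite{Pe} has two main components, and we need neither. The first is a pointwise bound for integrals of products of two Whittaker functions, proved by repeated $p$-adic stationary phase for each pair of local representation types. We use only the mean square of $b_q(m)$, which is controlled by unitarity (Section \ref{sec:dual}). This is wasteful when the dual sum is shorter than $q$, but the loss only brings the estimate up to the size of the diagonal term. The second is a proof that the root number is constant on the family, which the approximate functional equation calls for. We work on the line $\Re s=1/2+\eps$ and reach the centre by the three lines theorem, so root numbers never appear.

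The small families, and the shortening of the geometric side in Proposition \ref{trace}, are due to Hu \cite{Hu}. Like \cite{Pe}, we quote a refined Petersson formula, which does not involve $g$; we use the version of Hu, Petrow and Young \cite{HPY1}. Exact formulas for first moments of Rankin--Selberg $L$-functions go back to Gross and Zagier \cite{GrZ}. Their derivation by Petersson's formula and Voronoi summation is due to Goldfeld and Zhang \cite{GoZ}; see also \cite{Ne,HLN}. Our contribution is the observation that, within such a formula, a mean square bound is enough to handle joint ramification.

\section{Preliminaries}

\subsection{Notation and prerequisites}
Implied constants may depend on $\kappa$, $\iota$ and $\eps$. We write $s=\sigma+it$, $z=x+iy$, $d\mu=y^{-2}dx\,dy$ and $e(z)=e^{2\pi iz}$. The letter $q$ always denotes a power of $p$, and $d$ a positive integer prime to $p$. We write $S(m,n;d)$ for the Kloosterman sum, $\psi$ for the standard additive character of $\Q_p$, and $\zeta^{(p)}(s)=(1-p^{-s})\zeta(s)$.

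By the \emph{coefficients} of a cusp form $\sum a(n)n^{(k-1)/2}e(nz)$ of weight $k$ we mean the numbers $a(n)$. A newform $f$ has coefficients $\lambda_f(n)$ with $\lambda_f(1)=1$, and $\lambda_f(n)\ll n^\eps$ by Deligne's theorem. Since $p^2\mid N$, we have $\lambda_g(n)=0$ for $p\mid n$. For $f$ of level $M$ and weight $\kappa$ put
\[
\|f\|^2=\frac1{[\mathrm{SL}_2(\Z):\Gamma_0(M)]}\int_{\Gamma_0(M)\backslash\mathbb H}|f(z)|^2y^\kappa\,d\mu .
\]
Up to a constant factor, this is the adelic norm of \cite{Hu,Pe}. It is standard that $\|f\|^2\asymp L(1,\mathrm{Ad}\,f)\ll M^\eps$; see \cite[Chapter 5]{IK}.

\subsection{The Rankin--Selberg \texorpdfstring{$L$}{L}-function}
Let $f$ and $g$ be as in Theorem \ref{main}. Each of their Langlands parameters at $p$ is either irreducible or the sum of a character and its inverse. So each has a single slope, equal to $\cc_1/2-1$ and $\cc_2/2-1$ respectively. As these differ, the tensor product has the single slope $\cc_2/2-1>0$. Hence $C(f\times g)=N^2$, the Euler factor at $p$ is $1$, and
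\begin{equation}\label{series}
L(s,f\times g)=\zeta^{(p)}(2s)\sum_{p\nmid n}\frac{\lambda_f(n)\lambda_g(n)}{n^s}\qquad(\sigma>1).
\end{equation}
This function is entire. We need only the following weak form of the convexity bound \cite[Chapter 5]{IK}:
\begin{equation}\label{convex}
L(s,f\times g)\ll N^3(1+|t|)^3\qquad(0\le\sigma\le1).
\end{equation}

\subsection{Small families and the refined trace formula}
Let $E$ be a quadratic \'etale algebra over $\Q_p$, with ramification index $e_E$. Write $\oo_E=\Z_p[\sqrt D]$ with $v_p(D)=e_E-1$, where $\sqrt D=(1,-1)$ if $E$ is split. Let $U_E(0)=\oo_E^\times$ and $U_E(j)=1+\mathfrak p_E^j$ for $j\ge1$, where $\mathfrak p_E=p\oo_E$ if $E$ is split.

Every irreducible generic representation of $\mathrm{PGL}_2(\Q_p)$ of conductor exponent $\cc_1\ge3$ has the form $\pi_\theta$, obtained by compact or parabolic induction from a character $\theta$ of some $E^\times/\Q_p^\times$. The character $\theta$ has level $e_Ei_0\ge2$, and $\cc_1=2i_0+e_E-1$. The representation determines $\theta$ up to inversion. If $E$ is a field, the Langlands parameter of $\pi_\theta$ is induced from a character whose restriction to $\oo_E^\times$ is $\xi=\theta\Delta$. Here $\Delta$ is a character of $\oo_E^\times/U_E(1)$ that depends only on $E$. If $E$ is split we put $\xi=\theta$. For these facts see \cite[\S\S20, 34]{BH} and \cite[\S3]{Hu}.

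\begin{definition}\label{family}
For $0\le l<i_0$, the family $\FF_\theta[l]$ consists of the newforms of weight $\kappa$, level $M$ and trivial nebentypus whose component at $p$ is $\pi_{\theta'}$, for some character $\theta'$ of $E^\times/\Q_p^\times$ agreeing with $\theta$ on $U_E(e_El)$.
\end{definition}

The next statement is the holomorphic case of \cite[Theorem 1.8]{HPY1}, with the Kloosterman sums evaluated in Theorem 6.45 and Section 7 of that paper; see also \cite[\S2]{HPY2}. For split $E$ it is a twist of the classical Petersson formula of level $p^{i_0}$ with primitive nebentypus.

\begin{theorem}[\cite{HPY1}]\label{HPY}
Let $l=0$, so that $T=p^{\lceil\cc_1/2\rceil}$. For $n\ge1$ prime to $p$,
\begin{equation}\label{pet}
\sum_{f\in\FF_\theta[l]}\frac{\lambda_f(n)}{\|f\|^2}
=C\Bigl(\mathbf 1_{n=1}+2\pi i^\kappa\sum_{q\ge T}\sum_{d}
\frac{K_q(n\bar d^{\,2})S(n,\bar q^{\,2};d)}{qd}J_{\kappa-1}\Bigl(\frac{4\pi\sqrt n}{qd}\Bigr)\Bigr).
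\end{equation}
Here $0<C\ll T$ depends only on $\kappa$, $E$ and $\cc_1$, and
\begin{equation}\label{kl}
K_q(n)=\gamma_q\,p^{(1-e_E)/2}\sum_{\substack{x\in(\oo_E/q\oo_E)^\times\\ \Nm x\equiv n\ (q)}}\xi(x)\,\psi\Bigl(-\frac{\Tr x}q\Bigr),
\end{equation}
where $\gamma_q$ has modulus $1$ and depends only on $E$ and $q$.
\end{theorem}

The following proposition contains all that we use about the family.

\begin{proposition}\label{trace}
For every $0\le l<i_0$, formula \eqref{pet} holds with $T=p^{\lceil\cc_1/2\rceil+l}$, a constant $0<C\ll T$, and functions
\[
K_q(n)=\sum_{\chi\bmod q}\widehat K_q(\chi)\chi(n),\qquad|\widehat K_q(\chi)|\le2 .
\]
\end{proposition}

\begin{proof}
Let $l=0$. By \eqref{kl},
\[
\widehat K_q(\chi)=\frac{\gamma_q\,p^{(1-e_E)/2}}{\varphi(q)}\sum_{x\in(\oo_E/q\oo_E)^\times}\xi(x)\bar\chi(\Nm x)\,\psi\Bigl(-\frac{\Tr x}q\Bigr).
\]
This is a Gauss sum whose additive character has conductor $q\mathfrak p_E^{1-e_E}$, so the sum has modulus at most $qp^{(e_E-1)/2}$. Hence $|\widehat K_q(\chi)|\le q/\varphi(q)\le2$.

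Now let $l\ge1$ and $H=\Z_p^\times(1+p^l\oo_E)$. The family $\FF_\theta[l]$ is the union of the $\FF_{\theta\eta}[0]$, where $\eta$ runs over the characters of $\oo_E^\times/H$, each extended to $E^\times/\Q_p^\times$. There are at most $2p^l$ of them. The union is disjoint, because $\theta$ is nontrivial on the pro-$p$ group $1+p^l\oo_E$ and therefore differs from $\theta^{-1}$ there. Add the formulas of Theorem \ref{HPY}. This multiplies $C$ by the number of $\eta$ and replaces $K_q$ by its average over $\eta$, which preserves the bound for $\widehat K_q$. The average is the sum \eqref{kl} restricted to $x\in H$. It remains to show that this sum vanishes for $p^{\lceil\cc_1/2\rceil}\le q<T$.

Choose $u\in U_E(e_Ei_0-1)\subset H$ with $\xi(u)\ne1$. As $\xi$ is trivial on $1+p\Z_p$, we may divide $u$ by the square root of its norm in that group, and so assume $\Nm u=1$. Then $u=u_1+u_2\sqrt D$ with $p^{i_0-1}\mid u_2$ and $u_1\equiv1\pmod p$, and $u_1-1=Du_2^2/(u_1+1)$. Any $x=x_1+x_2\sqrt D\in H$ has $p^l\mid x_2$. Since $l\le i_0-1$,
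\[
\Tr(xu)-\Tr x=2x_1(u_1-1)+2Dx_2u_2\in Dp^{i_0-1+l}\Z_p=(T/p)\Z_p\subset q\Z_p .
\]
So the substitution $x\mapsto xu$ multiplies the sum by $\xi(u)$, and the sum is zero.
\end{proof}

\section{Bounds for the dual coefficients}\label{sec:dual}

For $q\ge T$ put
\[
Q=\max(N,q^2),\qquad h=h_q=Q/q^2=\max(1,N/q^2).
\]
For a form $F$ of weight $\iota$ and $R>0$, let $(F|W_R)(z)=(\sqrt Rz)^{-\iota}F(-1/(Rz))$.

Let $\chi$ be a character modulo $q$. The twist $g_\chi$, with coefficients $\lambda_g(n)\chi(n)$, is a cusp form on $\Gamma_0(Q)$ with nebentypus $\chi^2$ \cite[Theorem 7.4]{Iw}. This includes imprimitive $\chi$, since $\lambda_g$ vanishes on multiples of $p$. We do not need to know whether $g_\chi$ is new. Let $b_\chi(m)$ be the coefficients of $g_\chi|W_Q$, and set
\[
b_q(m)=\sum_{\chi\bmod q}\widehat K_q(\chi)\,b_\chi(m).
\]

\begin{lemma}\label{unitary}
For $p\nmid m$ and $v\ge0$ we have
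\[
b_\chi(p^vm)=b_\chi(p^v)\lambda_g(m)\bar\chi(m),\qquad|b_\chi(p^v)|\le p^{v/2}.
\]
\end{lemma}

\begin{proof}
The form $g_\chi$ is an eigenfunction of the normalized Hecke operator $T_m$, with eigenvalue $\lambda_g(m)\chi(m)$. We have $g_\chi|W_Q|T_m=\bar\chi^2(m)\,g_\chi|T_m|W_Q$ by \cite[\S6.7]{Iw}, so $g_\chi|W_Q$ has eigenvalue $\lambda_g(m)\bar\chi(m)$. Comparing $p^v$-th coefficients gives the identity.

By Rankin's theorem \cite{Ra}, the coefficients $a(m)$ of a cusp form of weight $\iota$ on $\Gamma_1(Q)$ have a mean square $\lim_{X\to\infty}X^{-1}\sum_{m\le X}|a(m)|^2$, equal to a fixed positive multiple of the square of its Petersson norm. Since $W_Q$ is unitary, $b_\chi$ has the same mean square $\rho>0$ as $\lambda_g\chi$, and hence as $\lambda_g$. By the identity, the indices exactly divisible by $p^v$ contribute $|b_\chi(p^v)|^2p^{-v}\rho$ to the mean square of $b_\chi$. This contribution is at most $\rho$.
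\end{proof}

\begin{proposition}\label{key}
For $X\ge1$,
\[
\sum_{m\le X}|b_q(m)|\ll X^\eps\bigl(Xq^{1/2}+X^{1/2}q\bigr).
\]
\end{proposition}

\begin{proof}
Fix $v$ with $p^v\le X$, and put $Y=X/p^v$ and $\beta_\chi=\widehat K_q(\chi)b_\chi(p^v)$. Then $\sum_\chi|\beta_\chi|^2\le4qp^v$. Cover $[1,Y]$ by at most $Y/q+1$ complete periods modulo $q$. Orthogonality gives
\[
\sum_{m\le Y}\Bigl|\sum_\chi\beta_\chi\bar\chi(m)\Bigr|^2\le4(Y+q)qp^v .
\]
By Lemma \ref{unitary}, Deligne's bound and Cauchy's inequality,
\[
\sum_{m\le Y,\ p\nmid m}|b_q(p^vm)|\ll X^{\eps/2}\bigl(Y(Y+q)qp^v\bigr)^{1/2}\le X^{\eps/2}\bigl(X(X+q)q\bigr)^{1/2}.
\]
Now sum over the $O(\log2X)$ values of $v$.
\end{proof}

\section{Voronoi summation formula}

Fix $q$ and $d$, and put $c=qd$. Note that $Qd^2=hc^2$.

\subsection{The arithmetic part}
Let $A$ be the cusp form of weight $\iota$ with coefficients
\[
\alpha(n)=\lambda_g(n)K_q(n\bar d^{\,2})S(n,\bar q^{\,2};d).
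\]

\begin{lemma}\label{fricke}
The form $B=A|W_{Qd^2}$ has coefficients $b_q(m)S(m-h,0;d)$.
\end{lemma}

\begin{proof}
Opening both Kloosterman sums, we find
\[
A(z)=\sum_{\chi\bmod q}\widehat K_q(\chi)\bar\chi^2(d)\sum_{a\in(\Z/d\Z)^\times}e\Bigl(\frac{\bar a\bar q^{\,2}}d\Bigr)g_\chi\Bigl(z+\frac ad\Bigr).
\]
Choose $a'$ with $aa'Q\equiv1\pmod d$. Then
\[
\begin{pmatrix}1&\frac ad\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\Qd^2&0\end{pmatrix}
=d\begin{pmatrix}\frac{1-aa'Q}d&a\\-a'Q&d\end{pmatrix}\begin{pmatrix}0&-1\\Q&0\end{pmatrix}\begin{pmatrix}1&-\frac{a'}d\\0&1\end{pmatrix},
\]
and the first matrix on the right lies in $\Gamma_0(Q)$. So $W_{Qd^2}$ sends $g_\chi(z+a/d)$ to $\chi^2(d)(g_\chi|W_Q)(z-a'/d)$. The factors $\bar\chi^2(d)$ and $\chi^2(d)$ cancel, and $\bar a\bar q^{\,2}\equiv a'h\pmod d$. The $m$-th coefficient of $B$ is therefore $b_q(m)\sum_{a'}e(a'(h-m)/d)$, with $a'$ running over $(\Z/d\Z)^\times$.
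\end{proof}

\subsection{The archimedean part}
Put $w=s+(\kappa+\iota)/2-1$ and $G(s)=(4\pi)^{-w}\Gamma(w)$. For $u>0$ and $1/2<\sigma<3/2$ define
\[
\Phi_s(u)=u^{(\iota-1)/2}\int_{\mathbb H}e(uz)\overline{e(z)}\Bigl(\frac z{|z|}\Bigr)^{\iota-\kappa}|z|^{-2s}y^{w+1}\,d\mu .
\]
We estimate this with absolute values. Since $\int_{\mathbb R}|z|^{-2\sigma}dx\ll_\sigma y^{1-2\sigma}$ and $\kappa\ge4$,
\begin{equation}\label{Phi}
\Phi_s(u)\ll_\sigma u^{(\iota-1)/2}\int_0^\infty e^{-2\pi(1+u)y}y^{(\kappa+\iota)/2-\sigma}\frac{dy}y\ll(1+u)^{\sigma-5/2}.
\end{equation}
The bound is uniform in $t$ and locally uniform in $\sigma$. In particular $\Phi_s(u)$ is holomorphic in $s$.

\begin{theorem}\label{voronoi}
For $1<\sigma<3/2$,
\[
G(s)\frac{2\pi i^\kappa}c\sum_{n\ge1}\frac{\alpha(n)}{n^s}J_{\kappa-1}\Bigl(\frac{4\pi\sqrt n}c\Bigr)
=\frac1{c^{2s}h^{1/2}}\sum_{m\ge1}b_q(m)S(m-h,0;d)\,\Phi_s\Bigl(\frac mh\Bigr).
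\]
\end{theorem}

\begin{proof}
Let $P(z)=(cz)^{-\kappa}e(-1/(c^2z))$. We show that both sides equal
\[
I=\int_{\mathbb H}A(z)\overline{P(z)}\,y^{w+1}\,d\mu .
\]
The substitution $z\mapsto-1/(c^2z)$ preserves $d\mu$. It turns $A(z)$, $P(z)$ and $y$ into
\[
(cz)^\iota h^{-\iota/2}B(z/h),\qquad(cz)^\kappa e(z),\qquad y/|cz|^2
\]
respectively. Hence
\[
I=c^{-2s}\int_{\mathbb H}h^{-\iota/2}B(z/h)\overline{e(z)}\Bigl(\frac z{|z|}\Bigr)^{\iota-\kappa}|z|^{-2s}y^{w+1}\,d\mu .
\]
Inserting Lemma \ref{fricke} gives the right side. By Proposition \ref{key} and the estimate \eqref{Phi}, the sum and integral together converge absolutely for $\sigma<3/2$. In particular $I$ converges absolutely.

For the left side we use the integral that gives the Fourier coefficients of Poincar\'e series \cite[\S3.2]{Iw}:
\[
\int_{\mathbb R}P(x+iy)e(-nx)\,dx=\frac{2\pi i^{-\kappa}}c\,n^{(\kappa-1)/2}J_{\kappa-1}\Bigl(\frac{4\pi\sqrt n}c\Bigr)e^{-2\pi ny}.
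\]
Expand $A$ in the definition of $I$ and integrate over $x$. Then integrate over $y$, using $\int_0^\infty e^{-4\pi ny}y^{w-1}dy=G(s)n^{-w}$. This may be done term by term, since $J_{\kappa-1}$ is bounded and $\sum|\alpha(n)|n^{-\sigma}<\infty$ for $\sigma>1$. The result is the left side.
\end{proof}

\section{Completion of the proof}\label{sec:proof}

Consider the entire function
\[
\mathcal M(s)=\sum_{f\in\FF_\theta[l]}\frac{L(s,f\times g)}{\|f\|^2}.
\]
We first bound the series that will appear in its exact formula.

\begin{lemma}\label{majorant}
Let $\sigma>1/2$ and $\sigma+2\eps<3/2$. Uniformly in $t$, and locally uniformly in $\sigma$,
\[
\sum_{q\ge T}\frac1{q^{2\sigma}h_q^{1/2}}\sum_{m\ge1}(m+h_q)^\eps\Bigl|b_q(m)\Phi_s\Bigl(\frac m{h_q}\Bigr)\Bigr|
\ll_\sigma N^{2\eps}\Bigl(1+\frac{N^{1/2}}{T^{3/2}}\Bigr).
\]
\end{lemma}

\begin{proof}
Split the inner sum into the ranges $m\le h$ and $2^{j-1}h<m\le2^jh$ for $j\ge1$. By Proposition \ref{key} and \eqref{Phi}, it is
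\[
\ll_\sigma\sum_{j\ge0}2^{j(\sigma-3/2+2\eps)}h^{2\eps}\bigl(hq^{1/2}+h^{1/2}q\bigr)\ll_\sigma N^{2\eps}h^{1/2}q\bigl(1+(h/q)^{1/2}\bigr).
\]
Now $h/q\le1+N/T^3$, and $\sum_qq^{1-2\sigma}\ll_\sigma1$ because $q$ runs over powers of $p$.
\end{proof}

For $n\ne0$ put $D_s(n)=\sum_{d\mid n,\,p\nmid d}d^{1-2s}$, and put $D_s(0)=\zeta^{(p)}(2s-1)$.

\begin{proposition}\label{exact}
For $1/2<\sigma<3/2$ and $s\ne1$,
\[
G(s)\mathcal M(s)=C\Bigl(G(s)\zeta^{(p)}(2s)+\sum_{q\ge T}\frac1{q^{2s}h_q^{1/2}}\sum_{m\ge1}b_q(m)D_s(m-h_q)\Phi_s\Bigl(\frac m{h_q}\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
We have $|K_q|\le2q$ and $J_{\kappa-1}(x)\ll x^{1/2+2\eps}$, and Weil's bound gives $S(n,\bar q^{\,2};d)\ll d^{1/2+\eps}$. So the double sum in \eqref{pet}, taken with absolute values, is $O(n^{1/4+\eps})$. For $5/4<\sigma<3/2$ we may therefore combine \eqref{series} with Proposition \ref{trace} and sum over $n$ first. Apply Theorem \ref{voronoi} to each pair $q,d$. The resulting triple sum converges absolutely, by Lemma \ref{majorant} and the trivial bound $|S(n,0;d)|\le d$. The sum over $d$ is evaluated by Ramanujan's identity
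\[
\zeta^{(p)}(2s)\sum_{p\nmid d}\frac{S(n,0;d)}{d^{2s}}=D_s(n)\qquad(n\in\Z,\ \sigma>1).
\]
This proves the formula for $5/4<\sigma<3/2$.

For $\sigma>1/2$ and $m\ne h_q$ we have $D_s(m-h_q)\ll(m+h_q)^\eps$, while $D_s(0)$ is holomorphic away from $s=1$. By Lemma \ref{majorant}, the right side is holomorphic in the whole region stated. The formula follows by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\eps<1/4$, and put
\[
F(s)=\frac{e^{s^2}G(s)\mathcal M(s)}{T+(N/T)^{1/2}}.
\]
The function $G$ is holomorphic and bounded for $0\le\sigma\le1$. On the line $\sigma=1/2+\eps$ we have $\zeta^{(p)}(2s)\ll1$ and $D_s(0)\ll1+|t|$. Since $C\ll T$, Proposition \ref{exact} and Lemma \ref{majorant} give $F(s)\ll N^{2\eps}$ on that line.

Taking $n=1$ in \eqref{pet}, and bounding the double sum as in the last proof, we get $\sum_f\|f\|^{-2}\ll T$. So \eqref{convex} gives $F(s)\ll N^3$ throughout $0\le\sigma\le1$. The three lines theorem on the strip $0\le\sigma\le1/2+\eps$ now yields
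\[
F(1/2)\ll(N^3)^{\frac{2\eps}{1+2\eps}}(N^{2\eps})^{\frac1{1+2\eps}}\le N^{8\eps}.
\]
After renaming $\eps$, this is \eqref{moment}.

If the central values are nonnegative, we drop all terms but one and use $\|f\|^2\ll N^\eps$. This gives
\[
L(1/2,f\times g)\ll N^\eps\bigl(T+(N/T)^{1/2}\bigr).
\]
For $l\le1$ we have $T\asymp_pN^{\delta/2}$, which proves \eqref{small}. For $l$ nearest to $\cc_2/3-\cc_1/2$ we have
\[
T\asymp_p\begin{cases}N^\delta,&\delta\le1/3,\\ N^{1/3},&1/3\le\delta\le2/3,\\ N^{\delta/2},&\delta\ge2/3.\end{cases}
\]
The three cases give the exponents $(1-\delta)/2$, $1/3$ and $\delta/2$ respectively. This proves \eqref{weyl}.
\end{proof}

\end{document}
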